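# The sharp Bruck–Bose bound for pseudo-net and pseudo-Steiner graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruck and Bose proved in 1963 that a strongly regular graph with the parameters of a net of degree $m$, or of the block graph of a Steiner system with block size $m$, comes from such a geometry once $\lambda$ is large enough. We prove, for all sufficiently large $m$, that $\lambda>m(\mu-1)$ suffices. The best previous bounds had leading term $\frac83m\mu$. We construct non-geometric graphs with $\lambda=m(\mu-1)$ whenever $m-1$ and $m$ are prime powers. As a consequence we improve Metsch's 1991 completion theorem for nets.

## 1. Introduction

Let $m\ge3$, $\alpha\in\{m-1,m\}$ and $s>\alpha$ be integers. We consider strongly regular graphs $\Gamma$ with

$$v=(s+1)\Big(1+\frac{s(m-1)}{\alpha}\Big),\quad k=ms,\quad \lambda=s-1+(m-1)(\alpha-1),\quad \mu=m\alpha. \tag{1}$$

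Their smallest eigenvalue is $-m$.

- If $\alpha=m-1$, these are the parameters of the collinearity graph of a net of order $n=s+1$ with $m$ parallel classes. We call $\Gamma$ a *pseudo-net graph*.
- If $\alpha=m$, they are those of the block graph of a Steiner system $S(2,m,V)$ with $V=(m-1)(s+1)+1$. We call $\Gamma$ a *pseudo-Steiner graph*.

The graph is *geometric* if it comes from such a net or Steiner system. The problem is to determine how large $\lambda$ must be to force this.

### Previous results

Bruck [3] and Bose [2] obtained sufficient conditions of order $m^4$. In Neumaier's formulation [12], the condition is $\lambda>\frac12m(m-1)(\mu+1)+\mu-m-1$.

Metsch [10] lowered the order to $\frac83m^3$. In particular, he proved that a net of order $n$ with $n+1-m$ parallel classes extends to an affine plane if
$$3n>8m^3-18m^2+8m+4.$$

Koolen, Lv, Markowsky and Park [9] recently extended a bound with the same leading term to all strongly regular graphs. For the parameters (1), their theorem says that $\Gamma$ is geometric if
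$$\lambda>\tfrac83m(\mu-1)-\tfrac23\mu+3m-\tfrac{10}3. \tag{2}$$
To our knowledge the constant $\frac83$ has not been improved since 1991.

### New results

**Theorem 1.** There is an absolute constant $m_0$ such that, for $m\ge m_0$, every strongly regular graph with parameters (1) and
$$\lambda>m(\mu-1)$$
is geometric.

For pseudo-net graphs the condition reads $n>m^3-2m^2+2m$. For pseudo-Steiner graphs it reads $V>m(m^3-2m^2+2m)$.

**Theorem 2.** Let $m\ge3$. Suppose that $m-1$ is a prime power and that a projective plane of order $m$ exists. Then for both values of $\alpha$ there is a non-geometric graph with parameters (1) and $\lambda=m(\mu-1)$.

One may take $m_0=10^{4000}$ (Section 8). So the two theorems give the exact threshold when, for example, $m=2^p$ and $2^p-1$ is a Mersenne prime with $p\ge19937$.

It is not known whether infinitely many $m$ satisfy the hypothesis of Theorem 2. However, for every prime power $m-1$, the twisted Grassmann graph of diameter two [5] is a non-geometric pseudo-Steiner graph with $\lambda=m^3-m^2-1$. So the leading constant in Theorem 1 is optimal unconditionally.

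**Corollary 3.** If $m\ge m_0$ and $n>m^3-2m^2+2m$, then every net of order $n$ with $n+1-m$ parallel classes extends to an affine plane. If $n$ is sufficiently large and there is no projective plane of order $n$, then the maximum number $N(n)$ of mutually orthogonal Latin squares of order $n$ satisfies
$$N(n)<n-1-n^{1/3}.$$

Metsch's theorem gives the coefficient $(3/8)^{1/3}\approx0.72$ in front of $n^{1/3}$.

*Proof.* The non-collinearity graph of the net is a pseudo-net graph with parameters $n,m$. By Theorem 1 it comes from a net, and the two nets together form an affine plane.

For the second claim, take the net with $N(n)+2$ classes, so that $m=n-1-N(n)$. Metsch's theorem forces $m\ge m_0$ when $n$ is large. The first claim then gives $n<m^3$. ∎

We do not settle the case $m<m_0$. We also do not claim that Corollary 3 is optimal, since the graphs of Theorem 2 need not be non-collinearity graphs of nets.

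### Method

Some of our counts also appear in the block intersection method of Cameron and Soicher [4], as applied to induced subgraphs by Evans [6]. For a vertex set $S$, the parameters and the numbers of vertices and edges of $S$ determine the first two moments of the numbers $|\Gamma(y)\cap S|$. Restrictions on the values of these numbers then give more than the spectral bounds do. Evans uses their integrality. We use local forms of the same counts, together with the integrality of the number of large cliques through a vertex and the fact that a vertex outside a maximal clique has at most $\mu$ neighbours in it.

We add a fourth moment estimate, suggested by the link between small-set expansion and fourth moments in [1]. The use of the smallest eigenvalue to control large cliques goes back to Hoffman; see [7, 8].

## 2. Moments, and the proof of Theorem 2

Write $\Gamma(x)$ for the neighbourhood of $x$. Let $e(X,Y)$ be the number of ordered adjacent pairs in $X\times Y$, and put $e(X)=e(X,X)$. Let $\nu(X)$ be the number of ordered pairs of distinct non-adjacent vertices in $X$.

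For a set $S$ and $n_y=|\Gamma(y)\cap S|$, double counting gives
$$\sum_y n_y=k|S|,\qquad \sum_y n_y(n_y-1)=\lambda e(S)+\mu\nu(S). \tag{3}$$

If $S$ is a clique of size $s+1$, then (1) and (3) give $\sum_{y\notin S}(n_y-\alpha)^2=0$. This has two standard consequences.

- Every clique has at most $s+1$ vertices.
- $\Gamma$ is geometric if and only if its edges can be partitioned into cliques of size $s+1$. Indeed, such cliques are the lines of a partial geometry. This is a net when $\alpha=m-1$ and a dual Steiner system when $\alpha=m$ [2].

**Proof of Theorem 2.** We exchange points and planes, as is done for the twisted Grassmann graphs [5, 11]. Put $q=m-1$, and let $P$ be the point set of $PG(3,q)$. Then $n=|P|=m^3-2m^2+2m$.

An affine plane of order $m$ gives an orthogonal array of strength two and index one with $m$ columns and $m$ symbols that contains all constant rows. To see this, take the points as rows and $m$ of the parallel classes as columns. Label each line of these classes by its intersection with a fixed line of the remaining class. Every non-constant row is then a permutation of the symbols.

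Place such an array on each line $\ell$ of $PG(3,q)$, with symbol set $\ell$. On $P\times[m]$, define the following blocks:

1. $\{p\}\times[m]$, for each $p\in P$;
2. $\{(p_1,1),\dots,(p_m,m)\}$, for each non-constant row $(p_1,\dots,p_m)$ of each array;
3. $\ell\times\{i\}$, for each line $\ell$ and each $i\in[m]$.

The blocks of types 1 and 2 form a transversal design, whose block intersection graph is the graph of a net of order $n$. All three types together form an $S(2,m,mn)$. In both cases (1) gives $\lambda=m(\mu-1)$.

In either graph, the blocks of type 1 form an independent set. Every other block $x$ projects onto a line $\ell(x)$, and it is adjacent to $\{p\}\times[m]$ exactly when $p\in\ell(x)$. Replace the blocks of type 1 by the planes of $PG(3,q)$, and join a plane $\pi$ to $x$ exactly when $\ell(x)\subset\pi$.

Let $B$ and $B'$ be the old and new adjacency matrices between these $n$ vertices and the others. Two lines have as many common points as common planes, so $B^{\mathsf T}B=B'^{\mathsf T}B'$. Hence $B'=OB$ for an orthogonal matrix $O$, and the two graphs are cospectral. The new graph is also $k$-regular, so it is strongly regular with the same parameters.

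The neighbours of $\pi$ lie in the graph obtained by applying the original construction to the plane $\pi$ in place of $P$. Put $n'=q^2+q+1$. Cliques in that graph have size at most $n'$ in the net case and at most $n'+m$ in the Steiner case. The corresponding values of $s+1$ for the whole graph are $n$ and $n+n'$. So $\pi$ lies in no clique of size $s+1$, and the new graph is not geometric. ∎

## 3. Preliminaries for Theorem 1

From now on $m$ is large. By (2) we may assume
$$m(\mu-1)<\lambda\le3m^3.$$
Implied constants are absolute, and $o(1)$ refers to $m\to\infty$. We have
$$\mu\sim m^2,\quad \lambda\ge(1-o(1))m^3,\quad \lambda-m^2\le s<\lambda,\quad k=\Theta(m^4),\quad k\mu\le2\lambda^2,\quad v=O(m^6).$$

A vertex outside a maximal clique is non-adjacent to some vertex of it. This gives the following fact.

> **(G)** A vertex outside a maximal clique has at most $\mu$ neighbours in that clique.

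In particular, two distinct maximal cliques share at most $\mu$ vertices.

Let $A$ be the adjacency matrix. Since $A+mI$ is positive semidefinite, it is the Gram matrix of some vectors $u_x$. Put $\sigma(X)=\sum_{x\in X}u_x$. Then $\langle\sigma(X),\sigma(Y)\rangle=e(X,Y)+m|X\cap Y|$, and so
$$e(X,Y)^2\le\big(e(X)+m|X|\big)\big(e(Y)+m|Y|\big). \tag{4}$$
For a non-empty clique $K$, put $c_K=\sigma(K)/|K|$. For non-empty cliques $K\subseteq C$, direct calculation gives
$$\|c_K\|^2=1+\frac{m-1}{|K|},\qquad \|c_K-c_C\|^2=\frac{m-1}{|K|}-\frac{m-1}{|C|}. \tag{5}$$

**Lemma 4.**

(a) If $Y$ has clique number at most $\omega$ and $|Y|\ge\mu+2$, then $\nu(Y)\ge\frac12(|Y|-\omega)(|Y|-\mu-2)$.

(b) Let $\omega\ge\mu$. For each $z\in X$, let $Y_z\subseteq X\cap\Gamma(z)$ have clique number at most $\omega$. Then $\sum_z|Y_z|^2=O(\mu|X|^2+\omega^2|X|)$.

(c) If $X$ has clique number at most $\omega$, where $\omega\ge\mu$, then $e(X)=O(\mu^{1/2}|X|^{3/2}+\omega|X|)$.

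*Proof.* Two vertices of $Y$ that each have more than $(|Y|+\mu)/2$ neighbours in $Y$ have more than $\mu$ common neighbours, so they are adjacent. There are therefore at most $\omega$ such vertices, which proves (a).

By (a), $|Y_z|^2=O(\nu(Y_z)+\omega^2)$. Also $\sum_z\nu(Y_z)\le\mu|X|^2$. This proves (b). For (c), take $Y_z=X\cap\Gamma(z)$ and apply Cauchy–Schwarz. ∎

Put $L=m^{11/5}$. Call a maximal clique *big* if it has at least $L$ vertices. Call a set *flat* if it is contained in a big clique.

**Lemma 5.** Two distinct big cliques share at most $2m$ vertices. Each edge lies in $O(m^{4/5})$ big cliques.

*Proof.* Let two big cliques meet in $K\ne\emptyset$, and let $Q,Q'$ be their remaining parts. By (G), both $Q$ and $Q'$ have at least $L-\mu$ vertices, and $\langle c_Q,c_{Q'}\rangle\le\mu/(L-\mu)=o(1)$. By (5),
$$4=\langle c_K,c_Q+c_{Q'}\rangle^2\le(1+m/|K|)(2+o(1)).$$
Hence $|K|\le2m$.

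Any $j$ big cliques on a given edge lie in a set of $\lambda+2$ vertices. So $jL-mj^2\le\lambda+2$. This fails for $j=\lceil2\lambda/L\rceil=O(m^{4/5})$. ∎

## 4. Lines and red edges

A *line* now means a maximal clique with at least $0.99\lambda$ vertices. Two lines meet in at most one vertex, since otherwise $1.98\lambda-\mu\le\lambda+2$. Hence every vertex lies on at most
$$T=1.02m$$
lines.

Colour an edge *blue* if it lies on a line, and *red* otherwise. By choosing one line through each of two vertices, we obtain the following fact.

> **(B)** For $x\ne y$, at most $T^2$ vertices are joined to both $x$ and $y$ by blue edges, apart from those on a line containing both $x$ and $y$.

Let $D(x)$ be the set of red neighbours of $x$. Let $R$ be the set of ordered red edges, and put $\rho=|R|=\sum_x|D(x)|$.

Let $t(x)$ be the number of ordered red edges whose two ends are blue neighbours of $x$. By (B),
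$$\sum_xt(x)\le T^2\rho. \tag{6}$$
A *cross pair at $x$* is an ordered adjacent pair of blue neighbours of $x$ that lie on different lines through $x$. Again by (B),
$$\text{there are at most }t(x)+kT^2\text{ cross pairs at }x. \tag{7}$$

Call $x$ *tame* if $|D(x)|\le m^{5/2}$ and $t(x)\le m^5$.

**Lemma 6.** A tame vertex lies on exactly $m$ lines. If $\rho=0$, then $\Gamma$ is geometric.

*Proof.* Let a tame vertex $x$ lie on $\tau$ lines. For a line $U$, put $d_U=s+1-|U|\ge0$. Counting the neighbours of $x$ gives
$$\sum_{U\ni x}d_U=(\tau-m)s+|D(x)|. \tag{8}$$

Each $y\in U\setminus\{x\}$ has $d_U+(m-1)(\alpha-1)$ common neighbours with $x$ outside $U$. Each of these either lies in $D(x)$ or forms a cross pair with $y$. By (7),
$$\sum_{U\ni x}(|U|-1)\big(d_U+(m-1)(\alpha-1)\big)\le\lambda|D(x)|+t(x)+kT^2.$$
Since $\sum_{U\ni x}(|U|-1)=k-|D(x)|$, it follows that
$$\sum_{U\ni x}(|U|-1)d_U\le k\big(T^2-(m-1)(\alpha-1)\big)+O(m^{11/2})\le0.05\lambda^2.$$
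Thus $0\le\sum_{U\ni x}d_U\le0.06\lambda$. As $\tau$ is an integer, (8) forces $\tau=m$.

If $\rho=0$, then every vertex is tame, and (8) gives $d_U=0$ for every line. The lines then partition the edges into cliques of size $s+1$. ∎

**For the rest of the proof, assume that $\rho>0$.** We shall derive $\lambda\le m(\mu-1)$, a contradiction.

## 5. Many triangles have exactly one blue edge

For $(a,x)\in R$, let $h(a,x)$ be the number of vertices $z$ such that $az$ is red and $xz$ is blue.

**Proposition 7.** $\displaystyle\sum_{(a,x)\in R}h(a,x)\ge10^{-3}\lambda\rho$.

*Proof.* Suppose not. A *diamond* is a quadruple $(x,x',a,y)$ such that $xx'$ is an edge and $a,y$ are distinct non-adjacent vertices of $D(x)\cap D(x')$. It is *balanced* if $\{x,x',a\}$ and $\{x,x',y\}$ are both flat or both not flat. We bound the number of balanced diamonds from below and from above.

**Step 1: the lower bound.** At least half of the pairs $(x,x')\in R$ satisfy $h(x,x')+h(x',x)\le0.004\lambda$. For such a pair, (B) shows that $N=D(x)\cap D(x')$ has at least $0.995\lambda$ vertices.

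Let $N_1$ be the set of $z\in N$ for which $\{x,x',z\}$ is flat, and let $N_0=N\setminus N_1$. The clique number of $N_0$ is less than $L$. That of $N_1$ is less than $0.99\lambda$, because $xx'$ is red.

Either $|N_0|\ge0.0025\lambda$ or $|N_1|\ge0.9925\lambda$. In both cases Lemma 4(a) gives $\nu(N_0)+\nu(N_1)\ge2\cdot10^{-6}\lambda^2$. Hence
$$\text{there are at least }10^{-6}\lambda^2\rho\text{ balanced diamonds.} \tag{9}$$

**Step 2: removing large pieces of big cliques.** For each ordered pair $(a,y)$ of distinct non-adjacent vertices, put $M=M(a,y)=D(a)\cap D(y)$. Then $|M|\le\mu$, and
$$\sum_{(a,y)}|M(a,y)|\le\sum_x|D(x)|^2\le k\rho. \tag{10}$$

Partition $M$ greedily. As long as some big clique $C_i$ through $a$ or $y$ contains at least $m^{3/2}$ of the remaining vertices, remove the set $K_i$ of all remaining vertices in $C_i$. Let $S(a,y)$ be the set left at the end. It meets every big clique through $a$ or $y$ in fewer than $m^{3/2}$ vertices.

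Let $Z$ be the set that remains just after $K_i$ is removed. It is disjoint from $C_i$, and $\|\sigma(Z)\|\le2\mu$. By (G) and (5),
$$\frac{e(K_i,Z)}{|K_i|}=\langle c_{C_i},\sigma(Z)\rangle+\langle c_{K_i}-c_{C_i},\sigma(Z)\rangle\le\frac{\mu^2}{L}+2m^{-1/4}\mu.$$
So only $O(m^{-1/5}\mu|M|)$ edges of $M$ join different parts.

Now consider a balanced diamond $(x,x',a,y)$ with $x,x'\in K_i$. By symmetry, suppose that $y\in C_i$. Then $\{x,x',a\}$ lies in a big clique $C'$, and $C'\ne C_i$ because $a\notin C_i$. Given $x$, Lemma 5 leaves $O(m^{4/5})$ choices for $C'$, and then at most $2m$ choices for $x'$. So there are $O(m^{-1/5}\mu|M|)$ such diamonds for each $(a,y)$.

By (10), the total number of balanced diamonds is at most
$$O(m^{-1/5}\lambda^2\rho)+\sum_{(a,y)}e(S(a,y)). \tag{11}$$

Put $\delta=10^{-7}$. The pairs with $e(S(a,y))\le\delta\mu|S(a,y)|$ contribute at most $2\delta\lambda^2\rho$ to the sum. To handle the others, fix $a$, write $S_y=S(a,y)$, and let
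$$W=\{y:\ e(S_y)>\delta\mu|S_y|\}.$$

**Step 3: the sets $S_y$ contain many 4-cliques from a small family.** Consider an induced subgraph with at most $\mu$ vertices and average degree at least $\beta\mu$, where $\beta>0$ is fixed. Its largest eigenvalue is at least $\beta\mu$. Its eigenvalues are all at least $-m$, and their squares sum to at most $\mu^2$. Summing their cubes shows that it has at least $\beta^3\mu^3-m\mu^2\ge\beta^3\mu^3/2$ ordered triangles.

Apply this to $S_y$ for $y\in W$. It follows that at least $\delta^3\mu/4$ vertices $z\in S_y$ satisfy $e(S_y\cap\Gamma(z))\ge\delta^3\mu^2/4$. Applying it again to these neighbourhoods, we find at least $\delta^{12}\mu^4/512$ ordered 4-cliques in $S_y$.

Let $\mathcal Q$ be the family of ordered 4-cliques $(x_1,x_2,x_3,x_4)$ in $D(a)$ such that neither $\{a,x_1,x_2,x_3\}$ nor $\{a,x_1,x_2,x_4\}$ is flat.

By Lemma 5 and the construction of $S_y$, at most $\mu\cdot O(m^{4/5})\cdot m^3=O(m^{-1/5}\mu^3)$ ordered triples in $S_y$ form a flat set with $a$. So, with $\kappa=\delta^{12}/1000$,
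$$\text{each }S_y\text{ with }y\in W\text{ contains at least }\kappa\mu^4\text{ members of }\mathcal Q. \tag{12}$$

To bound $|\mathcal Q|$, fix $x_1\in D(a)$ and put $X=\Gamma(a)\cap\Gamma(x_1)$, so that $|X|=\lambda$. For $x_2\in X$, put
$$Y_{x_2}=\{z\in X\cap\Gamma(x_2):\ \{a,x_1,x_2,z\}\text{ is not flat}\}.$$
Each of these sets has clique number less than $L$. Lemma 4(b) gives $\sum|Y_{x_2}|^2=O(m^8)$. Hölder's inequality then gives
$$\sum|Y_{x_2}|^{3/2}=O(m^{27/4}),\qquad \sum|Y_{x_2}|=O(m^{11/2}).$$
By Lemma 4(c), $\sum e(Y_{x_2})=O(m^{31/4}+Lm^{11/2})=O(m^{31/4})$. Therefore
$$|\mathcal Q|=O(m^{31/4}|D(a)|). \tag{13}$$

**Step 4: a fourth moment bound.** Let $S=S_{y_0}$ for some $y_0\in W$. We claim that
$$\sum_{y\in W}|S\cap S_y|^4=O(L\mu^4). \tag{14}$$

We have $S_y\subseteq\Gamma(y)$. By (3), the terms with $|S\cap S_y|<2m^{3/2}$ therefore contribute at most $4m^3(\lambda\mu^2+k\mu)=O(\mu^5)$.

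For $2m^{3/2}\le j\le\mu$, put $X_j=\{y\in W:|S\cap S_y|\ge j\}$. Suppose that $K\subseteq X_j$ is a clique with at least $L$ vertices, and extend it to a big clique $C$. Each $y\in K$ satisfies $|S_y\cap C|<m^{3/2}\le j/2$, so it has at least $j/2$ neighbours in $S\setminus C$. By (G), $|K|j/2\le\mu^2$.

Thus $X_j$ has clique number at most $\omega=L+2\mu^2/j$. By (4) and Lemma 4(c),
$$j^2|X_j|^2\le e(S,X_j)^2=O\big(\mu^{5/2}|X_j|^{3/2}+\mu^2\omega|X_j|\big).$$
Hence $|X_j|=O(\mu^5/j^4+\mu^2\omega/j^2)$, and so $j^4|X_j|=O(\mu^5+L\mu^2j^2)$. Summing over the values $j=2^im^{3/2}\le\mu$ with $i\ge1$ gives $O(\mu^5\log m+L\mu^4)$. This proves (14).

**Step 5: conclusion.** For $Q\in\mathcal Q$, let $d(Q)$ be the number of $y\in W$ such that $S_y$ contains $Q$. By (12), Cauchy–Schwarz and (14),
$$(\kappa\mu^4|W|)^2\le|\mathcal Q|\sum_Qd(Q)^2\le|\mathcal Q|\sum_{y,y'\in W}|S_y\cap S_{y'}|^4=O(|\mathcal Q||W|L\mu^4).$$
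By (13), $|W|=O(\kappa^{-2}m^{39/20}|D(a)|)$.

Each $y\in W$ contributes at most $\mu^2$ to the sum in (11). Summing over $a$, the number of balanced diamonds is at most
$$\big(2\delta+O(m^{-1/5})+O(\kappa^{-2}m^{-1/20})\big)\lambda^2\rho. \tag{15}$$
For large $m$ this contradicts (9). ∎

## 6. A vertex with many tame red neighbours

**Proposition 8.** There is an absolute constant $\gamma\in(0,\frac14]$ with the following property. For some vertex $a$, there is a non-empty set $F\subseteq D(a)$ of tame vertices in which every vertex has at least $4\gamma m\mu$ blue neighbours in $F$.

*Proof.* Define a graph $H$ on the vertex set $R$ by joining $(a,x)$ to $(a,z)$ when $xz$ is blue. The degree of $(a,x)$ is $h(a,x)\le\lambda$. By Proposition 7, $H$ has at least $\lambda\rho/2000$ edges.

Repeatedly delete vertices of degree less than $\lambda/4000$. This leaves a subgraph $H_1$ with minimum degree at least $\lambda/4000$ and at least $\lambda\rho/4000$ edges. Put $I(x)=\{a:(a,x)\in V(H_1)\}$. We claim that
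$$|I(x)|=O\big(m^2+t(x)/m^4\big). \tag{16}$$

Fix $x$. For $y\ne x$ not adjacent to $x$, let $B_y$ be the set of common blue neighbours of $x$ and $y$. Then $|B_y|\le\mu$.

Let $a\in I(x)$. There are $\Omega(\lambda^2)$ blue walks $x,z,y$ inside $D(a)$. We discard two kinds of walk.

- Those with $y$ on the line $xz$. This line does not contain $a$, so by (G) there are at most $\lambda\mu$ such walks.
- Those among the rest with $y$ adjacent to $x$. By (B) there are at most $\lambda T^2$ such walks.

Both numbers are $O(m^5)$, so $\Omega(\lambda^2)$ walks remain. In each of them $y\in\Gamma(a)$ and $z\in B_y\cap\Gamma(a)$. Since $k\mu\le2\lambda^2$, there is an absolute constant $c>0$ such that $\Omega(k)$ vertices $y\in\Gamma(a)$ satisfy $|B_y\cap\Gamma(a)|\ge c\mu$.

Let $J_y$ be the set of common neighbours of $x$ and $y$ that have at least $c\mu$ neighbours in $B_y$. We have shown that
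$$k|I(x)|=O\Big(\sum_y|J_y|\Big). \tag{17}$$

Let $g_y$ be the number of ordered adjacent pairs in $B_y$ that do not lie on a common line through $x$ or through $y$. A line through $x$ or $y$ contains at most $T$ vertices of $B_y$. Hence $e(B_y)\le g_y+2T\mu$. By (4),
$$c^2\mu^2|J_y|\le(|J_y|+m)(g_y+4m\mu).$$
If $g_y\le c^2\mu^2/4$, this gives $|J_y|=O(1+mg_y/\mu^2)$. Otherwise $|J_y|\le\mu=O(g_y/\mu)$. In both cases $|J_y|=O(1+g_y/\mu)$.

The pairs counted by $g_y$ are cross pairs at $x$. By (B), each cross pair is counted for at most $T^2$ vertices $y$. So (7) gives
$$\sum_y|J_y|=O\big(v+T^2(t(x)+kT^2)/\mu\big)=O(m^6+t(x)).$$
Together with (17), this proves (16).

Now suppose that $x$ is not tame. If $t(x)>m^5$, then (16) gives $|I(x)|=O(t(x)/m^3)$. Otherwise $|D(x)|>m^{5/2}$, and (16) gives $|I(x)|=O(m^{-1/2}|D(x)|)$. By (6), only $O(m^{-1/2}\rho)$ vertices $(a,x)$ of $H_1$ have $x$ not tame.

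Deleting these leaves $\Omega(\lambda\rho)$ edges on at most $\rho$ vertices. The remaining graph therefore has a connected subgraph of minimum degree $\Omega(\lambda)$. All vertices of this subgraph have the same first coordinate $a$. Their second coordinates form the required set $F$. ∎

## 7. The exact count

Take $a$, $F$ and $\gamma$ from Proposition 8. In this section $U$ ranges over the lines that meet $F$. None of them contains $a$, because $F\subseteq D(a)$. Put
$$n_U=|U\cap\Gamma(a)|,\qquad f_U=|U\cap F|.$$
By (G), $f_U\le n_U\le\mu$.

Each $x\in F$ lies on exactly $m$ lines, by Lemma 6. Counting the common neighbours of $a$ and $x$ gives $\lambda=\sum_{U\ni x}(n_U-1)+|D(x)\cap\Gamma(a)|$. Equivalently,
$$\lambda-m(\mu-1)=|D(x)\cap\Gamma(a)|-\sum_{U\ni x}(\mu-n_U). \tag{18}$$
We show that the right side is at most zero on average over $F$.

For $b\in\Gamma(a)\setminus U$, put $w(U,b)=|(U\cap\Gamma(b))\setminus\Gamma(a)|$. Each vertex of $U\setminus\Gamma(a)$ has exactly $\mu-n_U$ common neighbours with $a$ outside $U$. Hence
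$$\sum_{b\in\Gamma(a)\setminus U}w(U,b)=(|U|-n_U)(\mu-n_U)\le\lambda(\mu-n_U).$$
Summing (18) over $x\in F$, we obtain
$$|F|\big(\lambda-m(\mu-1)\big)\le\sum_{b\in\Gamma(a)}(p_b-r_b), \tag{19}$$
where
$$p_b=|D(b)\cap F|,\qquad r_b=\frac1\lambda\sum_{U\not\ni b}f_U\,w(U,b).$$

**Lemma 9.** For every $b\in\Gamma(a)$, we have $r_b\ge p_b$.

*Proof.* Put $P=D(b)\cap F$, and assume that $P\ne\emptyset$. Call a line $U$ *rich* if
$$b\notin U,\qquad f_U\ge\gamma\mu,\qquad |U\cap\Gamma(b)|\ge(1-\gamma/4)\mu.$$

Let $x\in P$. None of the $m$ lines through $x$ contains $b$, so each contains at most $\mu$ neighbours of $b$. Together they contain at least $\lambda-|D(x)|\ge m\mu-O(m^{5/2})$ neighbours of $b$. So all but $O(m^{1/2})$ of them satisfy the third condition. Also $\sum_{U\ni x}f_U\ge4\gamma m\mu$, so at least $3\gamma m$ of them satisfy the second. Thus every $x\in P$ lies on at least $2\gamma m$ rich lines.

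Say that a rich line has *type I* if $w(U,b)\ge\gamma\mu/4$, and *type II* otherwise. Since two lines meet at most once, counting pairs of lines gives:
$$\text{only }O(\ell^2/m^2)\text{ vertices lie on at least }\gamma m\text{ of any }\ell\text{ given lines.} \tag{20}$$

A line of type II has at least $(1-\gamma/2)\mu\ge\mu/2$ vertices in $\Gamma(a)\cap\Gamma(b)$, which is a set of size $\lambda$. Any $j$ such lines therefore satisfy $j\mu/2-j^2/2\le\lambda$. This fails for $j=\lceil4\lambda/\mu\rceil$. So there are $O(m)$ lines of type II.

Call a vertex of $P$ *exceptional* if it lies on at least $\gamma m$ lines of type II. By (20), there are $O(1)$ exceptional vertices.

Suppose that some $x\in P$ is exceptional. On a line of type II, at most $\gamma\mu/2$ neighbours of $a$ are non-adjacent to $b$, because $n_U\le\mu$. Such a line therefore contains at least $\gamma\mu/2$ vertices of $F\cap\Gamma(b)$. So $x$ has $\Omega(m^3)$ blue neighbours in $F\cap\Gamma(b)$. Since $bx$ is red, (B) shows that all but at most $T^2$ of these lie in $D(b)$. Thus $p_b=\Omega(m^3)$.

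Whether or not an exceptional vertex exists, at least $p_b/2$ vertices of $P$ are therefore not exceptional. Each of them lies on at least $\gamma m$ lines of type I. By (20), there are $\Omega(m\sqrt{p_b})$ lines of type I. Each contributes at least $\gamma^2\mu^2/(4\lambda)=\Omega(m)$ to $r_b$.

Finally, $P\subseteq\Gamma(a)\cap\Gamma(b)$, so $p_b\le\lambda\le3m^3$. Hence
$$r_b=\Omega(m^2\sqrt{p_b})=\Omega(m^{1/2}p_b),$$
which is at least $p_b$ for large $m$. ∎

Lemma 9 and (19) give $\lambda\le m(\mu-1)$, contrary to the hypothesis. Hence $\rho=0$, and $\Gamma$ is geometric by Lemma 6. This proves Theorem 1. ∎

## 8. The size of $m_0$

The narrowest comparison in the proof is in (15). There we need $O(\kappa^{-2}m^{-1/20})<10^{-7}$, where $\kappa=10^{-87}$ and the implied constant is below $10^{10}$. Every other error term has a margin of at least $m^{1/5}/\log m$ against a constant below $10^{100}$. So $m_0=10^{4000}$ suffices. We have not tried to optimise this value.
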